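\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}^1}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\irr}{\mathrm{irr}}
\newcommand{\eu}{\mathrm{eu}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\age}{age}

\title{Irregular Hodge numbers of confluent hypergeometric\\ systems attached to flag varieties}
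\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the formula of Sabbah and Yu for the irregular Hodge numbers of confluent hypergeometric equations from projective spaces to all flag varieties $G/P$. The exponents are arbitrary real numbers, resonant or not, and the filtration itself is determined.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Irregular Hodge theory \cite{Sab18} attaches a filtration indexed by real numbers to many differential systems with irregular singularities. The basic example in which its jumps are known in closed form is the confluent hypergeometric operator
\begin{equation}\label{eq:classical}
\prod_{i=1}^n(t\partial_t-\alpha_i)-t\prod_{j=1}^m(t\partial_t-\beta_j),
\end{equation}
where $n>m$, $0\le\alpha_1\le\dots\le\alpha_n<1$, $\beta_j\in[0,1)$ and $\alpha_i\neq\beta_j$ for all $i,j$. C.\,Sabbah and J.-D.\,Yu \cite{SY} showed that the jumps, counted with multiplicity and up to a common shift, are
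\begin{equation}\label{eq:SY}
(n-m)\alpha_k-k+\#\{j\mid\beta_j<\alpha_k\}\qquad(k=1,\dots,n).
\end{equation}
One can read \eqref{eq:classical} as the equivariant quantum differential equation of $\PP^{n-1}$, modified by $m$ copies of $\cO(1)$, and the index $k$ as a torus fixed point. We prove such a formula when $\PP^{n-1}$ is replaced with any flag variety and the copies of $\cO(1)$ with nef line bundles. The resulting systems have several variables in general. They include the quantum Toda systems of all Lie types, whose solutions are Whittaker functions.

Let $G$ be a simply connected semisimple complex group, let $T\subset B\subset P$ be a maximal torus, a Borel subgroup and a parabolic subgroup, and let $X=G/P$ have dimension $d_X$. The $T$-fixed points of $X$ are indexed by the set $W^P$ of minimal coset representatives in the Weyl group, with length function $\ell$. Let $R_X$ be the set of positive roots that are not roots of the Levi factor of $P$, and let $I$ be the set of simple roots in $R_X$. We put $Z=(\CC^*)^I$, with coordinates $t_i$. A character $\lambda=\sum_{i\in I}n_i\omega_i$ of $P$, written in terms of fundamental weights, defines
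\[
L_\lambda=G\times^P\CC_{-\lambda},\quad y^\lambda=(y^{n_i})_i\in Z,\quad
\theta_\lambda=\sum n_it_i\partial_{t_i},\quad\langle\lambda,d\rangle=\sum n_id_i\quad(d\in\RR^I).
\]
It is nef if all $n_i\ge0$, and ample if all $n_i>0$. The anticanonical class $\kappa=\sum_{\xi\in R_X}\xi$ is ample. We fix characters $\lambda_1,\dots,\lambda_m$ of $P$, with $m\ge0$. The following condition replaces $n\ge m$ and is in force throughout.

\begin{assumption}\label{ass:nef}
The characters $\lambda_1,\dots,\lambda_m$ and $\mu:=\kappa-\sum_j\lambda_j$ are nef.
\end{assumption}

We recall the mirror of $X$ \cite{Rie,BK}, in the form used in \cite{LT,Ch2}. The torus $Z$ is the centre of the Levi subgroup attached to $P$ in the Langlands dual group $G^\vee$. Let $U^\vee$ be the maximal unipotent subgroup of $G^\vee$, with its standard nondegenerate additive character $\chi$, and let $B^\vee_-$ be the opposite Borel subgroup. Let $\dot w$ be the standard lift of the product of the longest elements of the Weyl groups of $P$ and $G$. On the smooth affine variety $\cU=B_-^\vee\cap U^\vee Z\dot wU^\vee$ we have the maps
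\[
\pi(u_1q\dot wu_2)=q\in Z,\qquad f(u_1q\dot wu_2)=\chi(u_1)+\chi(u_2),\qquad\gamma:\cU\subset B_-^\vee\longrightarrow T^\vee.
\]
Left multiplication by $Z$ trivializes $\pi$, whose fibres have dimension $d_X$.

The exponents are $\beta\in\RR^m$ and $\alpha\in X_*(T)\otimes\RR$. We also regard $\alpha$ as an invariant one-form on $T^\vee$. For $t\in Z$ we set
\[
U_t=\{(x,y)\in\cU\times(\CC^*)^m\mid\pi(x)=t\,y_1^{\lambda_1}\cdots y_m^{\lambda_m}\},\qquad\varphi=f-\sum_jy_j,
\]
and we let $\cL$ be the unitary rank-one connection $\rd+\gamma^*\alpha-\sum_j\beta_j\,\rd y_j/y_j$. The \emph{hypergeometric system} attached to these data is the Gauss--Manin system on $Z$ with fibres
\[
H_t=H^{d_X+m}_{\mathrm{dR}}(U_t,\cL\otimes e^{\varphi}).
\]
Each $H_t$ carries a weight filtration $W_\bullet$ and an irregular Hodge filtration $F^\bullet_\irr$, which we index as in \eqref{eq:Firr} below. The mirror theorem recalled in Section~\ref{sec:quantum} turns the Schubert classes $\sigma_w$ ($w\in W^P$) into classes of top-degree forms on the fibres of $\pi$.

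The analogue of the ordering of the $\alpha_i$ in \eqref{eq:classical} is the alcove condition
\begin{equation}\label{eq:alcove}
-1\le\langle\xi,\alpha\rangle\le0\quad\text{for all positive roots }\xi.
\end{equation}
For a statement free of this normalization, let $g=\exp(2\pi i\alpha)\in T$ act on $TX\oplus\bigoplus_jL_{\lambda_j}^{-1}$, its action on $L_{\lambda_j}^{-1}$ being multiplied by $e^{-2\pi i\beta_j}$. Let $X'$ be a component of the fixed locus $X^g$. Write the eigenvalues of $g$ on a fibre over $X'$ as $e^{2\pi ia}$ with $a\in[0,1)$, and let $\age(X')$ be the sum of these $d_X+m$ numbers $a$. Let $\eu\in H^*(X^g)$ be the class whose restriction to $X'$ is $\prod c_1(L_{\lambda_j})$, the product being over those $j$ for which $g$ acts trivially on $L_{\lambda_j}^{-1}|_{X'}$.

\begin{theorem}
There is a polynomial $\Delta$ with $\Delta(0)\ne0$, involving only those $t_i$ for which $\omega_i$ does not occur in $\mu$, such that the following holds whenever $t\in Z$ and $\Delta(t)\ne0$ (hence for every $t\in Z$ if $\mu$ is ample).
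\begin{enumerate}[\rm(a)]
\item If $\alpha$ satisfies \eqref{eq:alcove}, the classes
\[
e_w=\sigma_w\prod_{j=1}^my_j^{-\lfloor\langle w\lambda_j,\alpha\rangle-\beta_j\rfloor}\,\frac{\rd y_j}{y_j}\qquad(w\in W^P)
\]
form a basis of $H_t$. Up to a shift of the indices by $\sum_j\beta_j$, the space $F^p_\irr H_t$ is spanned by the $e_w$ with $\rho(w)\ge p$, where
\begin{equation}\label{eq:rho}
\rho(w):=\langle w\mu,\alpha\rangle-\ell(w)+\sum_{j=1}^m\lfloor\langle w\lambda_j,\alpha\rangle-\beta_j\rfloor.
\end{equation}
In particular, up to the same shift, $\dim\gr^p_{F_\irr}H_t=\#\rho^{-1}(p)$.

\item For arbitrary real $\alpha,\beta$ and every $p\in\RR$,
\[
\dim\gr^{-p}_{F_\irr}H_t=\sum_{X'\subset X^g}\dim H^{2(p-\age(X'))}(X').
\]

\item The weights of $H_t$ are $\ge d_X+m$. The irregular Hodge numbers of $W_{d_X+m}H_t$ are given by the formula in {\rm(b)}, with $H^*(X')$ replaced with its graded ideal $\eu\cdot H^*(X')$. In particular, $H_t$ is pure of weight $d_X+m$ if and only if $\langle w\lambda_j,\alpha\rangle-\beta_j\notin\ZZ$ for all $w$ and $j$.
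\end{enumerate}
\end{theorem}

\begin{remarks}\mbox{}
\begin{enumerate}[\rm(i)]
\item Take $X=\PP^{n-1}$ and $L_{\lambda_j}=\cO(1)$. Subtract the mean of the $\alpha_i$ from all the exponents of \eqref{eq:classical}, which amounts to a unitary rank-one twist. Then \eqref{eq:alcove} holds, $U_t$ is the torus $x_1\cdots x_n=ty_1\cdots y_m$, and $\varphi=\sum x_i-\sum y_j$. In the non-resonant case $H_t$ is the fibre of \eqref{eq:classical} by \cite[Th.\,5.3.1]{Katz}. Its filtration is, up to a shift, that of \cite{SY}, by uniqueness \cite[Th.\,0.7]{Sab18} and compatibility with non-characteristic restriction \cite{Moc}. At the $k$th fixed point, \eqref{eq:rho} is \eqref{eq:SY} up to a constant. For $n=m$ we obtain the formula of R.\,Fedorov \cite{Fed}. Neither formula is used in the proof. For $m>n$ the rank is $m$, so Assumption~\ref{ass:nef} cannot be omitted.

\item For the operator \eqref{eq:classical}, the filtration was determined by A.\,Casta\~no Dom\'inguez and C.\,Sevenheck for $m=0$ \cite{CDS}, by the same authors and Th.\,Reichelt for $m=1$ \cite{CDRS}, and by Y.\,Qin and D.\,Xu for rational non-resonant exponents \cite{QX}. For other flag varieties, the closest result is that of Y.\,Qin, C.\,Sevenheck and P.\,Spacek \cite{QSS}, which gives the Hodge numbers for minuscule $X$ when $m=0$ and $\alpha=0$. Our subject is the dependence on the exponents, which is not seen in that case. The right-hand side of (b) is the grading of a twisted sector in the sense of Chen and Ruan \cite{CR}. For relations between ages and Hodge numbers in the toric setting, see \cite{CG,HL}.

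\item For the quantum Toda system ($P=B$, $m=0$) the jumps are $\langle w\kappa,\alpha\rangle-\ell(w)$, where $w$ runs over the Weyl group. For $G=\mathrm{SL}_3$ they are $-1-2a$ and $2a-2$, where $a$ runs over the three barycentric coordinates of $\alpha$ in the alcove.

\item Part (a) also covers some bundles of higher rank. Take $X=(\PP^{n-1})^k$, with the same $\alpha$ on each factor. Let $\lambda_j\in\NN^k$ be the weights of a polynomial representation of $\mathrm{GL}_k$, with $\sum\lambda_j=(c,\dots,c)$ and $c\le n$, and let $\beta_j$ be constant on each irreducible summand. For general $t$ on the diagonal, $\mathfrak S_k$ acts on $U_t$ and permutes the $e_w$ up to a character. After twisting by this character, the alternating part of $H_t$ therefore has the jumps
\[
\sum_{a=1}^k\bigl((n-c)\alpha_{i_a}-i_a\bigr)+\sum_j\Bigl\lfloor\sum_a\lambda_{j,a}\alpha_{i_a}-\beta_j\Bigr\rfloor\qquad(i_1<\dots<i_k),
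\]
up to a shift. This is the system that the abelian/non-abelian correspondence \cite{BCK} attaches to the Grassmannian and the associated homogeneous bundle. We do not treat bundles of higher rank on a general $G/P$.
\end{enumerate}
\end{remarks}

The proof uses the mirror theorem of C.\,H.\,Chow \cite{Ch1} and the quantum Chevalley formula. The main observation is that \eqref{eq:alcove} imposes a positivity property on the latter (Section~\ref{sec:chevalley}). This property survives the convolutions that add the $\lambda_j$ one at a time, which are the hypergeometric modifications of the quantum Lefschetz principle \cite{Kim}. It determines at each step the lattice defined by the Hodge filtration (Sections~\ref{sec:MHM} and~\ref{sec:conv}), and then the irregular Hodge filtration (Section~\ref{sec:end}).

\section{The quantum connection and the reduction to the alcove}\label{sec:quantum}

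Conjugation by the half-sum of the positive coroots of $G^\vee$ defines a $\CC^*$-action on $\cU$. For this action, $f$ has degree one, $\gamma$ is invariant, and $\pi^*t^d$ has degree $\langle\kappa,d\rangle$. Let $h\in\operatorname{Lie}T$ and $z$ be variables of degree one. Chow's theorem \cite[Th.\,1.2]{Ch1} (see also \cite{Ch2}) provides a graded $\cO(Z)[h,z]$-linear isomorphism
\[
\Omega^{d_X}(\cU/Z)[h,z]\big/(z\rd+\rd f-\gamma^*h)\,\Omega^{d_X-1}(\cU/Z)[h,z]\;\simeq\;H_T^*(X)\otimes\cO(Z)[z],
\]
under which the Gauss--Manin operator $z\theta_\lambda$ becomes $z\theta_\lambda+c_1^T(L_\lambda)\star{}$. Here $\star$ is the equivariant quantum product, and the class $\sigma_w$ of the closure of $B_-wP/P$ has degree $\ell(w)$. The theorem is stated for simple groups, and the semisimple case follows by taking products.

Let $Q_\alpha$ be the specialization $h=-z\alpha$. It is a free $\cO(Z)[z]$-module with basis $(\sigma_w)$. The connection $\rd+\gamma^*\alpha+\rd(f/z)$ induces on it an integrable action of the $z\theta_\lambda$ and of $z^2\partial_z$. We can compute $\theta_\kappa$ by lifting it to the generator of the $\CC^*$-action. The terms in $f/z$ then cancel in $z\partial_z+\theta_\kappa$, and we get
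\begin{equation}\label{eq:euler0}
(z\partial_z+\theta_\kappa)\sigma_w=\ell(w)\sigma_w.
\end{equation}
The equivariant quantum Chevalley formula (\cite[Th.\,6.4]{Mih}, extending \cite[Th.\,10.1]{FW}) gives
\begin{equation}\label{eq:chevalley}
z\theta_\lambda\sigma_w=z\langle w\lambda,\alpha\rangle\sigma_w+\sum_\xi\langle\lambda,\xi^\vee\rangle\,t^d\sigma_v.
\end{equation}
In this sum, $v\in W^P$ represents $ws_\xi$. The exponent $d$ is $0$ if $w\xi>0$, and is the class of $\xi^\vee$ in $\ZZ^I$ if $w\xi<0$. The sum runs over the $\xi\in R_X$ such that $\ell(v)+\langle\kappa,d\rangle=\ell(w)+1$.

Up to isomorphism, $Q_\alpha$ with its connection depends only on the orbit of $\alpha$ under the affine Weyl group. Indeed, a translation by the coroot lattice is realized by multiplying forms by a character of $T^\vee$. Invariance under the finite Weyl group holds because the quantum connection and its grading come from $G$-equivariant cohomology by extension of scalars.

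Thus every $Q_\alpha$ has a basis satisfying \eqref{eq:euler0} and \eqref{eq:chevalley}, written for the representative of $\alpha$ in the alcove. The proofs of (b) and (c) use only the existence of such a basis and the unitarity of $\cL$, and the asserted numbers depend on $\alpha$ only through the conjugacy class of $g$. We may therefore assume \eqref{eq:alcove} from now on.

\section{Chevalley bases and the fixed locus}\label{sec:chevalley}

Define $\varepsilon_w\in\RR^I$ by $\langle\lambda,\varepsilon_w\rangle=\langle w\lambda,\alpha\rangle$. Let $A=\CC[t][1/\Delta]$ with $\Delta(0)\neq0$, and let $C=(C_{vw})_{v,w\in W^P}$ be a matrix over $A[z]$. The \emph{order} of a monomial $z^nt^d$ in the Taylor expansion of $C_{vw}$ is
\[
\eta=d+\varepsilon_v-\varepsilon_w\in\RR^I.
\]
We call $C$ \emph{positive} if all orders that occur lie in $\RR_{\ge0}^I$. Then $\widetilde C=(t^{\varepsilon_v-\varepsilon_w}C_{vw})$ is a series in the $t^\eta$, $\eta\ge0$. Its constant term $C^0$ is the \emph{leading term} of $C$.

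The matrices $C$ and $\widetilde C$ have the same principal minors. Hence the value at $t=0$ of a principal minor of $C$ is the corresponding minor of $C^0$. The characteristic polynomial of a horizontal endomorphism of a flat bundle is constant, so we obtain the following rule.
\begin{itemize}
\item[$(*)$] A positive matrix that represents an endomorphism commuting with all the $\theta_\lambda$ has the same characteristic polynomial as its leading term.
\end{itemize}

For a root $\xi$, put $a(\xi)=-\langle\xi,\alpha\rangle$ if $\xi>0$, and $a(\xi)=1-\langle\xi,\alpha\rangle$ if $\xi<0$. By \eqref{eq:alcove} we have $a(\xi)\in[0,1]$, and $a(-\xi)=1-a(\xi)$. The roots of the centralizer of $g$ are those with $a(\xi)\in\{0,1\}$. Those with $a(\xi)=0$ form a positive system: they are the ones that are negative on $\alpha'-\alpha$, for $\alpha'$ in the interior of the alcove.

Each component $X'$ of $X^g$ is a flag variety of this centralizer. The positive system thus defines a Schubert basis of $H^*(X^g)$, indexed by $W^P$. The class indexed by $w$ has degree $2\ell_g(w)$, where
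\[
\ell_g(w)=\#\{\xi\in R_X\mid a(w\xi)=1\}.
\]
We denote by $N_\lambda$ the matrix of the cup product with $c_1(L_\lambda)$ in this basis. It is strictly triangular. We also write $\eu$ for the matrix of the cup product with $\eu$. The tangent weights of $X$ at $w$ are the $-w\xi$ for $\xi\in R_X$. Therefore, for $w\in X'$,
\begin{equation}\label{eq:age}
\delta^0_w:=\ell(w)-\langle w\kappa,\alpha\rangle=\sum_{\xi\in R_X}a(w\xi)=\ell_g(w)+\age_0(X'),
\end{equation}
where $\age_0(X')$ is the contribution of $TX$ to $\age(X')$.

Now let $\mu$ be nef, let $\Delta$ involve only the $t_i$ for which $\omega_i$ does not occur in $\mu$, and put $Z^\circ=\{t\in Z\mid\Delta(t)\neq0\}$. Consider a free $\cO(Z^\circ)[z]$-module with an integrable action of the $z\theta_\nu$ and of $z^2\partial_z$. A basis $(e_w)_{w\in W^P}$ is a \emph{Chevalley basis of type $(\mu,\delta)$}, where $\delta_w\in\RR$, if for every character $\nu$ of $P$
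\begin{equation}\label{eq:basis}
z\theta_\nu e_w=z\langle\nu,\varepsilon_w\rangle e_w+\sum_vC^\nu_{vw}e_v,\qquad
(z\partial_z+\theta_\mu)e_w=(\delta_w+\langle\mu,\varepsilon_w\rangle)e_w,
\end{equation}
where $C^\nu$ is a positive matrix over $A[z]$ with leading term $N_\nu$. Since $[z\partial_z+\theta_\mu,z\theta_\nu]=z\theta_\nu$, each monomial $z^nt^d$ of $C^\nu_{vw}$ then satisfies
\begin{equation}\label{eq:homog}
n+\langle\mu,\eta\rangle+\delta_v=\delta_w+1.
\end{equation}

\begin{lemma}\label{lem:schubert}
The Schubert classes form a Chevalley basis of $Q_\alpha$ of type $(\kappa,\delta^0)$, with $\Delta=1$.
\end{lemma}

\begin{proof}
The second equation in \eqref{eq:basis} is \eqref{eq:euler0}. For a term of \eqref{eq:chevalley}, the equality $v\lambda=w\lambda-\langle\lambda,\xi^\vee\rangle w\xi$ gives
\[
\eta=d-\langle w\xi,\alpha\rangle\,\xi^\vee=a(w\xi)\,\xi^\vee\quad\text{in }\RR^I.
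\]
The class of $\xi^\vee$ is a nonzero element of $\NN^I$. So $\eta\ge0$, and $\eta=0$ if and only if $a(w\xi)=0$. In that case the $T$-stable curve joining $w$ and $v$ lies in $X^g$, and $L_\lambda$ has degree $\langle\lambda,\xi^\vee\rangle$ on it. The condition on lengths becomes $\delta^0_v=\delta_w^0+1$, that is, $\ell_g(v)=\ell_g(w)+1$ by \eqref{eq:age}. The terms of order zero are therefore exactly those of the classical Chevalley formula on $X^g$.
\end{proof}

\section{Brieskorn lattices of mixed Hodge modules}\label{sec:MHM}

We use algebraic mixed Hodge modules with complex coefficients \cite{Sai88,Sai90,SS}, and left $\mathcal D$-modules with increasing Hodge filtrations. For a direct image by a projection, we index the filtration so that $F_kM$ occupies the top degree of the $k$th step of the relative de Rham complex. The $V$-filtration along $y=0$ is decreasing, with $y\partial_y-c$ nilpotent on $\gr_V^c$.

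Let $M$ be a mixed Hodge module on $Y\times\Af_s$, regarded as a sheaf on $Y$. Put $\tau=-\partial_s$, $\partial_\tau=s$ and $z=1/\tau$. The localized Laplace transform of $M$ and its Brieskorn lattice are
\[
\cG(M)=\CC[\tau^{\pm1}]\otimes_{\CC[\tau]}M,\qquad
\cB(M)=\sum_kz^kF_kM=\varinjlim_k\,(F_kM,\tau)\subset\cG(M).
\]
Both functors are exact. The $\cO_Y[z]$-module $\cB(M)$ has no $z$-torsion and satisfies $\cB(M)[1/z]=\cG(M)$. It is stable under $z^2\partial_z$ and under $z$ times the vector fields of $Y$.

We call $M$ \emph{negligible} if $\cG(M)=0$, that is, if its $\mathcal D$-module is a pullback from $Y$. Direct images in the variable $Y$, with or without proper support, preserve this property. A translation $s\mapsto s+\varphi$, for $\varphi\in\cO(Y)$, adds $\rd(\varphi/z)$ to the connection of $\cB(M)$. In particular, if $M$ is the direct image of a unitary connection $\cL$ by the graph of $\varphi$, with $F_\bullet$ starting in degree $0$, then $\cB(M)=\cL[z]\otimes e^{\varphi/z}$.

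When $Y$ is a point, $\cG(M)$ has a regular singularity at $\tau=0$, with $V$-filtration $V_\tau^\bullet$. The space $H=\cB(M)/(z-1)\cB(M)$ has the weight filtration induced by that of $M$, and the irregular Hodge filtration
\begin{equation}\label{eq:Firr}
F^p_\irr H=\text{image of }V_\tau^p\cG(M)\cap\cB(M).
\end{equation}
Morphisms of mixed Hodge modules induce maps that are strict for $F_\irr$. For these facts, see \cite[\S5]{SY} and \cite[Prop.\,2.61, Def.\,3.2]{Sab18}.

For an affine morphism $p$ we write $p^0_*$ and $p_!^0$ for the direct images in perverse degree zero. Thus $p_*^0$ is right exact and is given by relative de Rham cohomology in top degree. The next lemma is related to the comparison of lattices for tame functions in \cite{Sab06}. Finite generation takes the place of a hypothesis at infinity.

\begin{lemma}\label{lem:push}
Let $S$ and $Y$ be smooth affine varieties, let $r=\dim Y$, and let $M$ be a mixed Hodge module on $S\times Y\times\Af$. Let $p$ be the projection along $Y$, and put $K=(\Omega_Y^\bullet\otimes\cB(M),z\nabla)$. Assume that $H^r(K)$ is finitely generated over $\cO(S)[z]$, and that $K/zK$ is acyclic outside a closed subset $\Sigma\subset S\times Y$ which is finite over $S$. Then $\cB(p_*^0M)=H^r(K)$, and $\cB(p_!^0M)\to\cB(p^0_*M)$ is onto.
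\end{lemma}

\begin{proof}
Let $j:Y\hookrightarrow\overline Y$ be a smooth projective compactification whose boundary is a divisor. For $\star\in\{*,!\}$, let $K_\star$ be the complex analogous to $K$ built from $j_\star M$. The filtered direct image by a projective morphism is strict \cite[Th.\,2.14]{Sai90}. Passing to the limit over $k$, we find that $\mathbb H^{r+i}(S\times\overline Y,K_\star)$ is the Brieskorn lattice of the $i$th cohomology of $p_\star M$. These modules have no $z$-torsion, so
\[
\cB(p^0_\star M)/z=\mathbb H^r(S\times\overline Y,K_\star/z).
\]
The set $\Sigma$ is closed in $S\times\overline Y$. Its complement and $S\times Y$ form an open cover, and $K_\star/z$ is acyclic on their intersection. By the Mayer--Vietoris sequence, the restriction map $\cB(p_\star^0M)\to H^r(K)$ is onto modulo $z$.

The cokernel of this map is thus finitely generated and $z$-divisible. It is killed by an element of $1+z\cO(S)[z]$, so $z$ acts bijectively on it. It also carries an action of $z^2\partial_z$, hence of $\partial_z$. Its annihilator is then stable under $\partial_z$, and so contains the coefficients of each of its elements. Therefore the cokernel is zero.

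For $\star=*$, the restriction map is bijective after inverting $z$, because $\cG(j_*M)=j_*\cG(M)$. Its source has no $z$-torsion, so it is an isomorphism. The map for $\star={!}$ factors through it.
\end{proof}

\begin{lemma}\label{lem:ext}
Let $S$ be smooth affine, let $M$ be a mixed Hodge module on $S\times\CC_y^*\times\Af$, and let $j$ be the inclusion $\CC^*_y\hookrightarrow\Af_y$. Let $E\subset\cB(M)$ be a free $\cO(S)[y,z]$-submodule of finite rank with $E[1/y]=\cB(M)$. Assume that $E$ is stable under $D=zy\partial_y$, and that $E[1/z]$ is stable under $\partial_z$ and the vector fields of $S$. Assume also that the eigenvalues of $y\partial_y$ on $(E/yE)[1/z]$ lie in $[0,1)$, resp.\ in $(0,1]$, and put $\overline M=j_*M$, resp.\ $j_!M$. Then $x\mapsto y^{-1}x$ induces a surjection
\[
E/DE\longrightarrow\cB(\overline M)/z\partial_y\cB(\overline M),
\]
which is bijective after inverting $z$.
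\end{lemma}

\begin{proof}
For $k\in\ZZ$, write $U^k$ for $V^k$, resp.\ $V^{>k}$, along $y=0$. The Laplace transformation in $s$ preserves the $V$-filtration of the ring of differential operators. So $U^k\cG(\overline M)=\CC[\tau^{\pm1}]\otimes U^k\overline M$. For $k\ge-1$ we have $U^k\overline M=U^kj_*M$. By uniqueness of the $V$-filtration, $U^k\cG(\overline M)=y^kE[1/z]$ for these $k$.

The Hodge filtration of the extension is given by
\[
F_k\overline M=\sum_{i\ge0}\partial_y^i\bigl(U^{-1}\overline M\cap j_*F_{k-i}M\bigr)
\]
(see \cite[\S3.2]{Sai88} and \cite[Prop.\,2.8]{Sai90}). Filtered colimits commute with sums and finite intersections. Hence
\[
\cB(\overline M)=\sum_{i\ge0}(z\partial_y)^i\bigl(U^{-1}\cG(\overline M)\cap\cB(M)\bigr)=\sum_{i\ge0}(z\partial_y)^iy^{-1}E,
\]
which proves surjectivity. Next, $\partial_y:\gr_V^c\to\gr_V^{c-1}$ is bijective for $c<0$, and also for $c=0$ if $\overline M=j_!M$. So $\partial_y:\cG(\overline M)/U^0\to\cG(\overline M)/U^{-1}$ is bijective. This gives the last assertion.
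\end{proof}

\section{Convolution with rank-one hypergeometrics}\label{sec:conv}

Let $S\to Z$ be a morphism from a smooth affine variety, and let $U_S\to S$ be the induced family of the varieties $U_t$. We push $\cL$ forward by the graph of $\varphi$ and apply $p^0_*$, where $p:U_S\times\Af\to S\times\Af$ is the projection. This gives a mixed Hodge module $M_S$ on $S\times\Af$. For $S=\{t\}$, it defines the two filtrations of $H_t$.

Since $p_*^0$ is right exact, $M_S$ can be constructed by induction on $m$, as follows.
\begin{enumerate}[\rm(1)]
\item Take the module for $\lambda_1,\dots,\lambda_{m-1}$ over $S\times\CC^*_y$, mapped to $Z$ by $ty^{\lambda_m}$.
\item Tensor it with $y^{-\beta_m}$ and translate $s$ by $-y$.
\item Apply $j_*$ across $y=0$.
\item Apply $p_*^0$ along $\Af_y$.
\end{enumerate}
We define $M_S^!$ in the same way, starting from $M^!_S=M_S$ for $m=0$ and using $j_!$ in (3). There is a natural morphism $M_S^!\to M_S$.

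Let $c_{j,w}\in[0,1)$ and $c^!_{j,w}\in(0,1]$ be congruent to $\langle w\lambda_j,\alpha\rangle-\beta_j$ modulo $\ZZ$. We set
\[
\delta_w=\delta_w^0+\sum_jc_{j,w},\qquad\delta^!_w=\delta_w^0+\sum_jc^!_{j,w}.
\]

\begin{proposition}
There exist $\Delta$ as in the theorem and a horizontal morphism $\Psi:\cB^!\to\cB$ of $\cO(Z^\circ)[z]$-modules with the following properties.
\begin{enumerate}[\rm(i)]
\item For every morphism $S\to Z^\circ$ with $S$ smooth affine, $\cB(M^!_S)\to\cB(M_S)$ is the pullback of $\Psi$, compatibly with the connections.
\item The classes $e_w$ of the theorem form a Chevalley basis of $\cB$ of type $(\mu,\delta)$, and $\cB^!$ has a Chevalley basis of type $(\mu,\delta^!)$.
\item In these bases, $\Psi$ is positive with leading term $\eu$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $m=0$ we take $\cB^!=\cB=Q_\alpha$ and $\Psi=\mathrm{id}$. In view of Lemma~\ref{lem:schubert}, only (i) needs proof. We apply Lemma~\ref{lem:push} to $U_S\simeq S\times\pi^{-1}(1)$. The top cohomology of $K$ is $\cO(S)\otimes_{\cO(Z)}Q_\alpha$, which is free of finite rank. The complex $K/zK$ is the Koszul complex of $\rd f$. It is acyclic outside the relative critical locus, which is the support of its top cohomology and is therefore finite over $S$.

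For the induction step, put $\lambda=\lambda_m$ and $\beta=\beta_m$. Unprimed symbols refer to $\lambda_1,\dots,\lambda_{m-1}$, and primed ones to $\lambda_1,\dots,\lambda_m$. Both $\lambda$ and $\mu'=\mu-\lambda$ are nef, so $\Delta(ty^\lambda)=\Delta(t)$.

We treat $\cB$ and $\cB^!$ together. Choose $k_w\in\ZZ$ so that $c_w=\langle\lambda,\varepsilon_w\rangle-\beta+k_w$ lies in $[0,1)$, resp.\ $(0,1]$, and put $\delta'_w=\delta_w+c_w$. Pull the module back by $(t,y)\mapsto ty^\lambda$, twist it by $y^{-\beta}e^{-y/z}$, and set
\[
e'_w=y^{k_w}e_w,\qquad E=\bigoplus_wA[y,z]\,e'_w.
\]
A monomial $z^nt^d$ of order $\eta$ in $C^\nu_{vw}$ becomes, in the new basis, $z^nt^dy^r$ with
\begin{equation}\label{eq:r}
r=\langle\lambda,d\rangle+k_w-k_v=\langle\lambda,\eta\rangle+c_w-c_v.
\end{equation}
This integer is greater than $-1$, so it is nonnegative. Hence $E$ is stable under the $z\theta_\nu$, under $z^2\partial_z$, and under $D=zy\partial_y$. We keep the name $C^\nu$ for the transformed matrices. Then $D$ is the $A[z]$-linear map
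\begin{equation}\label{eq:D}
D(y^ke'_w)=\bigl(z(k+c_w)-y\bigr)y^ke'_w+y^kC^\lambda e'_w.
\end{equation}

\emph{Step 1: division by $D$.} We perform a reduction of the kind used in Dwork's theory \cite{AS}. Give $z^ny^ke'_w$ the \emph{level} $n+k+\delta'_w$, the elements of $A$ having level zero. By \eqref{eq:homog} and \eqref{eq:r}, a monomial of order $\eta$ in $C^\lambda$ raises the level by $1-\langle\mu',\eta\rangle\le1$. For $x\in E$, put
\[
x^+=(x-x|_{y=0})/y,\qquad\Phi(x)=-(Dx)^+.
\]
Then $\Phi$ preserves the submodule $E_{\le c}$ of elements of level $\le c$, which is free of finite rank over $A$.

Let $\overline C$ be the matrix over $A$ formed by the monomials $z^nt^d$ of $C^\lambda$ with $n=0$ and $\langle\mu',\eta\rangle=0$. Filter $E_{\le c}$ by the level, and then by the powers of $z$. Each graded piece has a basis consisting of the $z^ny^ke'_w$ with $n$ and $b=k+\delta'_w$ fixed. By \eqref{eq:D}, $\Phi$ acts on it by the principal submatrix of $1-\overline C$ indexed by $\{w\mid b-\delta'_w\in\NN\}$.

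In each term of a principal minor, the sum of the exponents $d$ equals the sum of the orders $\eta$. So the principal minors of $1-\overline C$ involve only those $t_i$ for which $\omega_i$ does not occur in $\mu'$. Their values at $t=0$ are principal minors of $1-N_\lambda$, hence equal to $1$. Let $\Delta'$ be the product of $\Delta$ and of their numerators, and extend scalars to $A'=\CC[t][1/\Delta']$. Then $\Phi$ is bijective on each $E_{\le c}$. Consequently
\begin{equation}\label{eq:split}
E=DE\oplus\bigoplus_wA'[z]\,e'_w,
\end{equation}
and the projection onto the second summand is $\mathrm{pr}(x)=x+D\Phi^{-1}(x^+)$. We define $\cB'$, resp.\ $\cB'^{\,!}$, to be the restriction of $E/DE$ to $Z'^\circ=\{\Delta'\ne0\}$, with the induced connection.

\emph{Step 2: the new bases.} The operator $z\partial_z+\theta_{\mu'}+z^{-1}D$ multiplies $e'_w$ by
\[
\delta_w+\langle\mu,\varepsilon_w\rangle+k_w-\beta=\delta'_w+\langle\mu',\varepsilon_w\rangle.
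\]
This gives the second equation of \eqref{eq:basis} in $E/DE$.

Fix $w$. Let $E^{\ge}\subset E$ consist of the elements whose Taylor expansion involves only monomials $t^dz^ny^ke'_v$ with $d+\varepsilon_v-\varepsilon_w\ge0$. Define $E^>$ by requiring in addition that this vector be nonzero. Both are $A'[z]$-submodules, stable under $D$ and under $x\mapsto x^+$. On $E_{\le c}$, the map $\Phi^{-1}$ is a polynomial in $\Phi$ with coefficients in $A'$, by the Cayley--Hamilton theorem. Thus $\mathrm{pr}$ preserves $E^\ge$ and $E^>$.

The $w$th column of the new matrix $C'^\nu$ is $\mathrm{pr}(C^\nu e'_w)$. Since $C^\nu e_w'\in E^\ge$, this matrix is positive. For a monomial of order zero we have $\varepsilon_v\equiv\varepsilon_w\bmod\ZZ^I$. Then $c_v=c_w$, and $r=0$ in \eqref{eq:r}, so $\mathrm{pr}$ fixes this monomial. The leading term of $C'^\nu$ is therefore $N_\nu$. This proves (ii).

For the monomials of $\Psi$, formula \eqref{eq:r} holds with $c_w^!-c_v$ in place of $c_w-c_v$, the superscript $!$ referring to $\cB^!$. So $\Psi$ maps $E^!$ into $E$, and induces a morphism $\Psi'$ which is positive by the same argument. Modulo $E^>$, the image of the $w$th basis vector is $y^{c_w^!-c_w}x$, where $x$ does not involve $y$ and is given by the $w$th column of $\Psi^0$. If $c_w\neq0$, then $c_w^!=c_w$, and this column of the leading term does not change. If $c_w=0$, then $c_w^!=1$, and \eqref{eq:D} gives
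\[
yx\equiv N_\lambda x-Dx\mod E^>.
\]
The column is then multiplied by $N_\lambda$. This proves (iii).

\emph{Step 3: comparison with the Hodge modules.} The endomorphism $D$ of $E/yE$ commutes with the $\theta_\nu$. It is positive, with leading term $z\operatorname{diag}(c_w)+N_\lambda$. By $(*)$, the eigenvalues of $y\partial_y$ on $(E/yE)[1/z]$ are the $c_w$.

Let $S\to Z'^\circ$ be given, and put $E_S=\cO(S)\otimes_{A'}E$. Let $M$ be the module obtained after operations (1) and (2), and let $\overline M$ be its extension in (3). By induction, $\cB(M)=E_S[1/y]$, so Lemma~\ref{lem:ext} applies. By \eqref{eq:split}, $E_S/DE_S$ is free of finite rank over $\cO(S)[z]$. The surjection of that lemma is therefore an isomorphism. It identifies $E_S/DE_S$ with the top cohomology of the complex $K$ attached to $\overline M$, by $x\mapsto x\,\rd y/y$.

Over $y\neq0$, the complex $K/zK$ is given by the $\cO(S)[y]$-linear endomorphism $D$ of the free module $E_S/zE_S$. Its cokernel is finite over $\cO(S)$, so the support of this cokernel is finite over $S$. Outside the union of this support and $\{y=0\}$, the complex $K/zK$ is acyclic. Lemma~\ref{lem:push}, with $Y=\Af_y$, now gives (i).
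\end{proof}

\section{Completion of the proof of the theorem}\label{sec:end}

We first compute the irregular Hodge filtration. Give $z^ke_w$, for $k\in\ZZ$, the level $k+\delta_w$. Let $U_c\subset\cB[1/z]$ be the $\cO(Z^\circ)$-span of the $z^ke_w$ of level $\le c$. It is an $\cO(Z^\circ)[\tau]$-lattice, and $\tau U_c=U_{c-1}$. By \eqref{eq:basis},
\[
z\partial_z(z^ke_w)=(k+\delta_w)z^ke_w-z^{k-1}C^\mu e_w.
\]
By \eqref{eq:homog}, a monomial of order $\eta$ in $z^{-1}C^\nu$ lowers the level by $\langle\mu,\eta\rangle\ge0$. So $U_c$ is stable under $z\partial_z$ and under all the $\theta_\nu$.

On $\gr_c^U$, the endomorphism $z\partial_z-c$ commutes with the $\theta_\nu$. Its matrix in the basis $(z^{c-\delta_w}e_w)$ is positive, and its leading term is a principal submatrix of $-N_\mu$. It is nilpotent by $(*)$. Since $\tau\partial_\tau=-z\partial_z$, the fibre of $U_c$ at any $t\in Z^\circ$ is $V_\tau^{-c}\cG(M_{\{t\}})$. Its intersection with $\cB(M_{\{t\}})$ is spanned by the $z^ke_w$ with $k\ge0$ and $k+\delta_w\le c$. Hence \eqref{eq:Firr} gives
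\begin{equation}\label{eq:final}
F_\irr^{-c}H_t=\bigoplus_{\delta_w\le c}\CC\,e_w.
\end{equation}
The same argument applies to the space $H_t^!$ attached to $M^!_{\{t\}}$, with $\delta^!$ in place of $\delta$. By \eqref{eq:rho} and \eqref{eq:age}, for $w\in X'$,
\[
\delta_w=-\rho(w)-\sum_j\beta_j=\ell_g(w)+\age(X').
\]
This proves (a) and (b). For (c) we identify the image of $\Psi$.

\begin{lemma}\label{lem:weights}
The weights of $H_t$ are $\ge d_X+m$, and the image of $\Psi_t:H^!_t\to H_t$ is $W_{d_X+m}H_t$.
\end{lemma}

\begin{proof}
Put $b=d_X+m+\dim S$. We use that $*$-direct images preserve lower bounds on weights, and that $!$-direct images preserve upper bounds \cite[\S4.5]{Sai90}. In particular $M_S$ has weights $\ge b$. We show by induction on $m$ that, modulo negligible modules, $M_S^!$ has weights $\le b$ and the cokernel of $M^!_S\to M_S$ has weights $>b$. The lemma follows by taking $S=\{t\}$.

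In the proof of the proposition, Lemma~\ref{lem:push} applied to each direct image $p^0_*$ used to construct $M^!_S$. Each of them is therefore a quotient of the corresponding $p_!^0$, modulo negligible modules. This gives the upper bound.

The cokernel is zero for $m=0$. For the induction step, let $M^!\to M$ be the morphism obtained after operations (1) and (2). Its image $M'$ is pure of weight $b$, and $M/M'$ has weights $>b$. The cokernel of $j_!M^!\to j_*M$ is an extension of $j_*(M/M')$ by $j_*M'/j_{!*}M'$, and both have weights $>b$. We conclude by applying the right exact functor $p_*^0$.
\end{proof}

We now set $z=1$. Since $\Psi$ is horizontal, the rank of $\Psi_t$ is constant on $Z^\circ$. We claim that it equals the rank of the matrix $\eu$. We work with formal series in the $t^\eta$, where $\eta$ runs over a finitely generated submonoid of $\RR^I_{\ge0}$ containing all the orders that occur.

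In the basis $(t^{-\varepsilon_w}e_w)$, the operator $\theta_\kappa$ has matrix $\widetilde C^\kappa$, with nilpotent constant term $N_\kappa$. For $\eta\ne0$ we have $\langle\kappa,\eta\rangle>0$, so $\langle\kappa,\eta\rangle+\operatorname{ad}N_\kappa$ is invertible. By induction on $\langle\kappa,\eta\rangle$, there is a formal change of basis with constant term $1$ that reduces this matrix to $N_\kappa$. The same holds for $\cB^!$. In the new bases, the coefficient of $t^\eta$ in the matrix of $\Psi$ is killed by $\langle\kappa,\eta\rangle+\operatorname{ad}N_\kappa$. This matrix is therefore equal to its constant term $\eu$, which proves the claim.

By \eqref{eq:final}, the map $\gr^{-p}_{F_\irr}\Psi_t$ is the block of $\Psi_t$ with rows $\{v\mid\delta_v=p\}$ and columns $\{w\mid\delta^!_w=p\}$. Let $r_p(t)$ be its rank, and let $r_p$ be the rank of the same block of $\eu$. On a component $X'$, the class $\eu$ has degree $2(\delta_w^!-\delta_w)$. So the matrix $\eu$ is the direct sum of these blocks, and $r_p$ is the number asserted in (c).

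By Lemma~\ref{lem:weights} and strictness, $r_p(t)=\dim\gr_{F_\irr}^{-p}W_{d_X+m}H_t$. Hence
\begin{equation}\label{eq:sum}
\sum_pr_p(t)=\rk\Psi_t=\sum_pr_p\qquad(t\in Z^\circ).
\end{equation}
A nonzero minor of $\eu$ is the constant term of the corresponding minor of $\widetilde\Psi$. So $r_p(t)\ge r_p$ for general $t$, and \eqref{eq:sum} forces equality there. By semicontinuity $r_p(t)\le r_p$ for every $t\in Z^\circ$, and \eqref{eq:sum} forces equality again.

Finally, the cup product with $\eu$ is onto if and only if the product defining $\eu$ is empty on every component of $X^g$. This is the non-resonance condition in (c).\qed

\end{document}
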